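\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}
{\hfill\qedsymbol\endtrivlist}

\newcommand\Real{\mathbb{R}}
\newcommand\Comp{\mathbb{C}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Ex{\mathbb{E}}
\newcommand\ep{\varepsilon}
\newcommand\ii{\mathrm{i}}
\newcommand\tr{\operatorname{tr}}
\newcommand\gap{\operatorname{gap}}
\newcommand\re{\operatorname{Re}}

\title{A central limit theorem for Macdonald coherent measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the fluctuations of the long rows and columns of a random partition
under an extreme coherent measure on the Young graph with Macdonald multiplicities.
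For all $-1<q,t<1$ and all Thoma parameters, they converge to the eigenvalues
of a block diagonal Hermitian Brownian motion.
The case $q=0$ contains the central limit theorem for Jordan blocks of random
triangular matrices over a finite field conjectured by Bufetov and Petrov.
The proof uses Pieri operators to factorize Macdonald functions at
Thoma specializations.
\end{abstract}

\section{Introduction} \label{sec:1}

A.~Vershik and S.~Kerov \cite{VK} attached a randomly growing partition to every
extreme character of the infinite symmetric group, and identified the parameters
of the character with the growth rates of the rows and columns.
Kerov \cite{Ker} proposed a deformation of this theory in which Schur functions
are replaced by Macdonald functions $P_\lambda = P_\lambda(\,\cdot\,;q,t)$.

Fix real numbers $q,t \in (-1,1)$.
Let $\alpha_1 \ge \alpha_2 \ge \cdots \ge 0$ and $\beta_1 \ge \beta_2 \ge \cdots \ge 0$
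be summable sequences, and let $\gamma \ge 0$.
The {\it Thoma specialization} $\rho = (\alpha;\beta;\gamma)$ of the ring of
symmetric functions is defined on the power sums by
\begin{equation}
p_r(\rho) = \sum_i \alpha_i^r
 + (-1)^{r-1} \frac{1-q^r}{1-t^r} \sum_j \beta_j^r
 + \delta_{r,1} \frac{1-q}{1-t} \gamma .
\label{eq:thoma}
\end{equation}
It satisfies $P_\lambda(\rho) \ge 0$ for all partitions $\lambda$.
The coefficients in $p_1 P_\mu = \sum_\lambda \theta_{\lambda/\mu} P_\lambda$
are positive when $\lambda/\mu$ is a single cell, and zero otherwise.
So, if $p_1(\rho)=1$, there is a Markov chain
$\emptyset = \lambda(0) \subset \lambda(1) \subset \cdots$ with transition probabilities
\begin{equation}
\Prob(\mu \to \lambda) = \theta_{\lambda/\mu} \frac{P_\lambda(\rho)}{P_\mu(\rho)} .
\label{eq:chain}
\end{equation}
The laws of the $\lambda(n)$ are the {\it Macdonald coherent measures} with parameter $\rho$.
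K.~Matveev \cite{Mat} proved Kerov's conjecture that these chains exhaust the ergodic
central measures on the Young graph with multiplicities $\theta_{\lambda/\mu}$.

The case $q=0$, $t=1/p$ with $p$ a prime power concerns matrices over $\mathbb{F}_p$.
Take an infinite upper unitriangular matrix whose law is ergodic among
the conjugation invariant ones.
Then the Jordan types of its $n \times n$ corners form a chain (\ref{eq:chain}),
and Haar measure corresponds to $\alpha_i = (1-t)t^{i-1}$, $\beta = 0$, $\gamma=0$.
(See \cite{GKV}, \cite[\S 1.2]{Mat}.)

Let $\lambda'$ denote the conjugate of $\lambda$.
We fix $k,l \ge 0$ such that $\alpha_k > \alpha_{k+1}$ if $k>0$
and $\beta_l > \beta_{l+1}$ if $l>0$.
Every nonzero parameter is reached by such a pair.
We assume $d = k+l \ge 1$ and put
$$
z(\lambda) = (\lambda_1, \dots, \lambda_k, \lambda'_1, \dots, \lambda'_l),
\qquad
v = \Bigl( \alpha_1, \dots, \alpha_k,
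 \tfrac{1-q}{1-t}\beta_1, \dots, \tfrac{1-q}{1-t}\beta_l \Bigr).
$$
The law of large numbers $z(\lambda(n))/n \to v$ is due to Vershik and Kerov for $q=t$
and to A.~Bufetov and L.~Petrov \cite{BP} for $q=0$.
V.~Gorin \cite{Gor} recently obtained it for Macdonald weights.
In the Schur case the next order is known, by work of Bufetov and of P.-L.~M\'eliot.
(See also \cite{FM}.)

\begin{theorem} \label{thm:schur}
\cite{Buf, Mel}
Let $q=t$, and suppose that the nonzero $\alpha_i$ are distinct and
the nonzero $\beta_j$ are distinct.
Then $(z(\lambda(n)) - nv)/\sqrt{n}$ converges in law to the centered Gaussian vector
with covariance matrix $(\delta_{ij} v_i - v_i v_j)$.
\end{theorem}

A.~Borodin \cite{Bor} proved the analogous statement for Haar distributed triangular
matrices, and Bufetov and Petrov \cite{BP} conjectured it for $q=0$ and general
distinct parameters.
We prove it for all $q$ and $t$.
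We also allow repeated parameters, for which the limit is in general not Gaussian,
and we treat all times simultaneously.

Divide $\{1,\dots,k\}$ into {\it row blocks} on which $\alpha_i$ is constant,
and $\{k+1,\dots,k+l\}$ into {\it column blocks} on which $\beta_{i-k}$ is constant.
Let $\mathcal{H}$ be the space of Hermitian $d \times d$ matrices that are block diagonal
for this division.
We identify vectors with diagonal matrices, and define a non-negative quadratic form on
$\mathcal{H}$ by
$$
\Sigma(A) = \tr (v A^2) - \bigl( \tr (vA) \bigr)^2 .
$$
Let $M(s)$ be the Brownian motion in $\mathcal{H}$ with
$\Ex\, e^{\ii \tr (A M(s))} = e^{-s\Sigma(A)/2}$.
Let $Y(s) \in \Real^d$ be the list of its eigenvalues,
taken block by block and decreasing within each block.

For $u \in \Comp^d$, let $\rho^u = (x;y;\gamma)$ be the specialization (\ref{eq:thoma})
with parameters
$$
x_i = \alpha_i e^{u_i} \ (i \le k), \quad x_i = \alpha_i \ (i>k), \qquad
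y_j = \beta_j e^{u_{k+j}} \ (j \le l), \quad y_j = \beta_j \ (j>l).
$$
With $F(x;q,t) = (tx;q)_\infty/(x;q)_\infty$ and $\gamma^* = \frac{1-q}{1-t}\gamma$, we put
\begin{align}
\mathcal{C}(u)
&= \prod_{i \le k} \prod_{j \le l} \Bigl( \frac{1}{x_i} + \frac{1}{y_j} \Bigr)
 \prod_{i \le k} \Bigl[ e^{\gamma/x_i} \prod_{r>i} F(x_r/x_i;q,t)
  \prod_{j>l} (1+y_j/x_i) \Bigr]
\notag\\
&\quad\times
 \prod_{j \le l} \Bigl[ e^{\gamma^*/y_j} \prod_{r>j} F(y_r/y_j;t,q)
  \prod_{i>k} (1+x_i/y_j) \Bigr].
\label{eq:C}
\end{align}

\begin{theorem} \label{thm:main}
Let $-1<q,t<1$, and let $\rho$ be any Thoma specialization with $p_1(\rho)=1$.
\begin{enumerate}
\item[(a)]
As $n \to \infty$, the process
$$
X_n(s) = \frac{ z(\lambda(\lfloor ns \rfloor)) - nsv }{ \sqrt{n} } \qquad (s \ge 0)
$$
converges in law to $Y$ in the Skorokhod space $D([0,\infty),\Real^d)$.
All joint moments at fixed times converge as well.
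\item[(b)]
Suppose that every block has one element.
Then there is $c>0$ such that
\begin{equation}
\Ex\, e^{\langle u, z(\lambda(n)) \rangle}
 = \frac{\mathcal{C}(0)}{\mathcal{C}(u)}
 \Bigl( 1 + \sum_{i=1}^d v_i (e^{u_i}-1) \Bigr)^n + O(e^{-cn})
\label{eq:main}
\end{equation}
uniformly for $u$ in a neighborhood of $0$ in $\Comp^d$.
\end{enumerate}
\end{theorem}

When every block has one element, $Y(1)$ is the Gaussian vector of
Theorem~\ref{thm:schur}.
Thus the case $q=0$ of (a) contains the conjecture of Bufetov and Petrov.
The limit in (a) depends on $q$ and $t$ only through $v$.
By (b), the deformation shows up in the constant terms of the cumulants.
The theorem does not address the fluctuations of rows and columns
whose parameter is zero.

For $q=t$ and finitely many $\alpha_i$ only, GUE blocks were found by
A.~Its, C.~Tracy and H.~Widom \cite{ITW} and G.~Kuperberg \cite{Kup}.
The constant term of the mean in that case appears in \cite{OW}.
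Our proof does not rely on these results or on the law of large numbers.

The method comes from S.~Okada's proof \cite{Ok} of the $(q,t)$-hook formula
for reverse plane partitions, which builds on \cite{OR}.
One slices an array into interlacing partitions, recognizes its weight as a product of
Pieri coefficients, and sums with the operators $G^\pm$.
We apply this to the branching rule.
After the longest rows are cut off, $G^-(x)$ acts on the remaining rows almost as
$G^+(1/x)$ does, and the resulting sum gives the factors $F$ in (\ref{eq:C}).

Section~\ref{sec:2} establishes this factorization and compares Macdonald polynomials
with orbital integrals.
In Section~\ref{sec:3} we combine the two estimates with a martingale to obtain
Theorem~\ref{thm:main}.
Section~\ref{sec:4} extends the theorem to Macdonald processes.
Throughout, $C$ and $c$ are positive constants which may change from line to line
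and never depend on a partition or on $n$.

\section{Factorization of Macdonald functions} \label{sec:2}

In this section $\rho = (\alpha;\beta;\gamma)$ is a Thoma specialization,
not necessarily normalized.
A {\it twist} $\tilde\rho$ of $\rho$ is obtained by multiplying finitely many of the
$\alpha_i$ and $\beta_j$ by complex numbers of modulus one.
For $x \in \Comp^m$, we write $(x,\rho)$ for $\rho$ with $x_1,\dots,x_m$ adjoined to
the $\alpha$-parameters, and $x_+ = (|x_1|,\dots,|x_m|)$.
With $g_r = Q_{(r)}$, we put
$$
\Pi(w;\rho) = \sum_{r \ge 0} g_r(\rho) w^r
 = e^{\gamma w} \prod_i F(\alpha_i w;q,t) \prod_j (1+\beta_j w)
\qquad (|w|\alpha_1<1),
$$
and likewise for $\tilde\rho$.
Fix $\kappa \in (0,1)$ with $|q|,|t| \le \kappa$.

\begin{theorem} \label{thm:factor}
Let $m \ge 1$.
For a partition $\lambda$, put $\nu = (\lambda_1,\dots,\lambda_m)$,
$\pi = (\lambda_{m+1},\lambda_{m+2},\dots)$ and $\Delta = \lambda_m - \lambda_{m+1}$.
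\begin{enumerate}
\item[(a)]
If $x_1,\dots,x_m>0$, then $P_\lambda(x,\rho) \ge P_\nu(x) P_\pi(\rho)$.
\item[(b)]
Let $x \in \Comp^m$ and $\vartheta \in [\kappa,1]$ satisfy
$\vartheta |x_j| > \alpha_1$ for all $j$.
Then every twist $\tilde\rho$ of $\rho$ satisfies
\begin{multline*}
\Bigl| P_\lambda(x,\tilde\rho)
 - P_\nu(x) P_\pi(\tilde\rho) \prod_{j=1}^m \Pi(x_j^{-1};\tilde\rho) \Bigr|
\\
\le C \vartheta^{\Delta} P_\nu(x_+) P_\pi(\rho)
 \prod_{j=1}^m \Pi\bigl( (\vartheta|x_j|)^{-1};\rho \bigr),
\end{multline*}
where $C$ depends only on $m$ and $\kappa$.
\end{enumerate}
\end{theorem}

In particular, for positive $x_j>\alpha_1$, the choice $\vartheta=1$ gives
\begin{equation}
P_\nu(x) P_\pi(\rho) \le P_\lambda(x,\rho)
 \le C P_\nu(x) P_\pi(\rho) \prod_{j=1}^m \Pi(x_j^{-1};\rho).
\label{eq:twosided}
\end{equation}

We first collect the facts we need from \cite[Chap.~VI]{Mac}.
Write $\mu \prec \lambda$ if $\lambda_1 \ge \mu_1 \ge \lambda_2 \ge \mu_2 \ge \cdots$.
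As in \cite{Ok}, put
$$
f(n;m) = \prod_{i=0}^{n-1} \frac{1-q^i t^{m+1}}{1-q^{i+1}t^m} > 0,
$$
and, for $\mu \prec \lambda$,
\begin{align*}
\varphi_{\lambda/\mu} &= \prod_{i \le j}
 \frac{ f(\lambda_i-\mu_j;j-i) f(\mu_i-\lambda_{j+1};j-i) }
      { f(\lambda_i-\lambda_j;j-i) f(\mu_i-\mu_{j+1};j-i) },
\\
\psi_{\lambda/\mu} &= \prod_{i \le j}
 \frac{ f(\lambda_i-\mu_j;j-i) f(\mu_i-\lambda_{j+1};j-i) }
      { f(\lambda_i-\lambda_{j+1};j-i) f(\mu_i-\mu_j;j-i) }.
\end{align*}
The operator $G^+(w)$ multiplies by $\sum_r g_r w^r$, and its adjoint $G^-(w)$
adjoins the variable $w$.
The Pieri and branching rules \cite[Chap.~VI, (6.24), \S6 Ex.~2 and \S 7]{Mac}
describe their action:
\begin{align}
\Pi(w;\tilde\rho) P_\mu(\tilde\rho)
 &= \sum_{\lambda \succ \mu} \varphi_{\lambda/\mu} w^{|\lambda|-|\mu|} P_\lambda(\tilde\rho),
\label{eq:pieri}
\\
P_\lambda(w,\tilde\rho)
 &= \sum_{\mu \prec \lambda} \psi_{\lambda/\mu} w^{|\lambda|-|\mu|} P_\mu(\tilde\rho).
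\label{eq:branch}
\end{align}
The duality \cite[Chap.~VI, (5.1)]{Mac} reads
\begin{equation}
P_\lambda\bigl( (\alpha;\beta;\gamma);q,t \bigr)
 = b_{\lambda'}(t,q) \, P_{\lambda'}\bigl( (\beta;\alpha;\gamma^*);t,q \bigr),
\label{eq:dual}
\end{equation}
where $b_{\lambda'}(t,q)>0$, and on the right $q$ and $t$ are also interchanged in
(\ref{eq:thoma}).

By (\ref{eq:branch}) and (\ref{eq:dual}), $P_\lambda(\rho)$ is a polynomial in any
finite set of the $\alpha_i$ and $\beta_j$, with non-negative coefficients and
degree at most $|\lambda|$.
Hence $|P_\lambda(\tilde\rho)| \le P_\lambda(\rho)$, and (\ref{eq:pieri}) converges
absolutely for $|w|\alpha_1<1$.
Finally, $|\log(1-a)| \le |a|/(1-\kappa)$ for $|a| \le \kappa$, so
\begin{equation}
|\log f(n;m) - \log f(n';m)| \le C \kappa^{m+\min(n,n')}.
\label{eq:fbound}
\end{equation}

The following lemma cuts a single slice.

\begin{lemma} \label{lem:cut}
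Let $\mu \prec \lambda$ and $m \ge 1$, and put
\begin{gather*}
\lambda^\uparrow = (\lambda_1,\dots,\lambda_m), \qquad
\lambda^\downarrow = (\lambda_{m+1},\lambda_{m+2},\dots),
\\
\mu^\uparrow = (\mu_1,\dots,\mu_{m-1}), \qquad
\mu^\downarrow = (\mu_m,\mu_{m+1},\dots).
\end{gather*}
Then $\mu^\uparrow \prec \lambda^\uparrow$, $\lambda^\downarrow \prec \mu^\downarrow$, and
$$
\psi_{\lambda/\mu}
 = \psi_{\lambda^\uparrow/\mu^\uparrow} \, \varphi_{\mu^\downarrow/\lambda^\downarrow} \, \Omega,
\qquad
|\log \Omega| \le C \kappa^{\lambda_m-\mu_m}.
$$
If $\mu^\downarrow = \lambda^\downarrow$, then $\Omega=1$.
\end{lemma}

\begin{demo}{Proof}
The interlacing relations are immediate.
We have $\psi_{\lambda/\mu} = \prod_{i \le j} S_{ij} T_{ij}$, where
$$
S_{ij} = \frac{ f(\lambda_i-\mu_j;j-i) }{ f(\lambda_i-\lambda_{j+1};j-i) },
\qquad
T_{ij} = \frac{ f(\mu_i-\lambda_{j+1};j-i) }{ f(\mu_i-\mu_j;j-i) }.
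$$
Both equal $1$ when $\mu_j = \lambda_{j+1}$, so all products here are finite.
The factors with $j<m$ make up $\psi_{\lambda^\uparrow/\mu^\uparrow}$.
Substituting $\mu^\downarrow_a = \mu_{m-1+a}$ and $\lambda^\downarrow_a = \lambda_{m+a}$
in the formula for $\varphi$, we find
$$
\varphi_{\mu^\downarrow/\lambda^\downarrow}
 = \prod_{m \le i \le j} T_{ij} \prod_{m+1 \le i \le j} S_{ij}.
$$
What remains is
$$
\Omega = \prod_{j \ge m} \Bigl( \prod_{i \le m} S_{ij} \prod_{i<m} T_{ij} \Bigr).
$$
Every first argument of $f$ in $\Omega$ is at least $\lambda_m-\mu_m$.
By (\ref{eq:fbound}), the logarithm of each $S_{ij}$ and $T_{ij}$ in $\Omega$ is at most
$C\kappa^{\lambda_m-\mu_m+j-i}$ in absolute value, and we sum over $i \le m \le j$.
If $\mu^\downarrow = \lambda^\downarrow$, then $\mu_j = \lambda_{j+1}$ for all $j \ge m$,
so $\Omega=1$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:factor}}
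Iterating (\ref{eq:branch}) expresses $P_\lambda(x,\tilde\rho)$ as a sum over chains
$\lambda^0 \prec \lambda^1 \prec \cdots \prec \lambda^m = \lambda$.
Cut $\lambda^j$ into its first $j$ parts $\nu^j$ and the remaining parts $\pi^j$.
This is a bijection onto the pairs of chains
$$
\emptyset = \nu^0 \prec \nu^1 \prec \cdots \prec \nu^m = \nu,
\qquad
\pi^0 \succ \pi^1 \succ \cdots \succ \pi^m = \pi
$$
for which all the numbers $\delta_j = \nu^j_j - \pi^{j-1}_1$ ($1 \le j \le m$)
are non-negative.
Apply Lemma~\ref{lem:cut} to $\lambda^{j-1} \prec \lambda^j$ with $j$ in place of $m$.
We obtain
\begin{equation}
P_\lambda(x,\tilde\rho)
 = \sum \Omega^* \prod_{j=1}^m \psi_{\nu^j/\nu^{j-1}} x_j^{|\nu^j|-|\nu^{j-1}|}
 \prod_{j=1}^m \varphi_{\pi^{j-1}/\pi^j} x_j^{|\pi^j|-|\pi^{j-1}|}
 \cdot P_{\pi^0}(\tilde\rho).
\label{eq:sum}
\end{equation}
Here the sum is over all pairs of chains.
The factor $\Omega^*$ is the product of the $m$ factors $\Omega$ if all $\delta_j \ge 0$,
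and is $0$ otherwise.

Put $D = |\pi^0|-|\pi|$.
Since $\nu^j_j \ge \lambda_m$ and $\pi^{j-1}_1 \le \lambda_{m+1}+D$, we have
$\delta_j \ge \Delta-D$.
If $D=0$, then all $\pi^j$ equal $\pi$ and $\Omega^*=1$.
These terms of (\ref{eq:sum}) add up to $P_\nu(x) P_\pi(\tilde\rho)$, which proves (a).

If $D \le \Delta$, Lemma~\ref{lem:cut} gives $|\Omega^*-1| \le C\kappa^{\Delta-D}$.
If $D>\Delta$, it gives $|\Omega^*-1| \le C$.
In both cases
\begin{equation}
|\Omega^*-1| \le C \vartheta^{\Delta-D}.
\label{eq:omega}
\end{equation}
When $\Omega^*$ is replaced by $1$, the two chains in (\ref{eq:sum}) can be summed separately.
The first gives $P_\nu(x)$ by (\ref{eq:branch}).
The second gives $P_\pi(\tilde\rho) \prod_j \Pi(x_j^{-1};\tilde\rho)$ by (\ref{eq:pieri}).
To bound the error, take absolute values and use (\ref{eq:omega}).
The factor $\vartheta^{-D}$ replaces $|x_j|$ by $\vartheta|x_j|$ in the second chain,
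and the same two summations give (b).
\end{demo}

It remains to understand $P_\nu(x)$ when $x_1,\dots,x_m$ are nearly equal.
For $u \in \Comp^m$ and $y \in \Real^m$, put
$$
I_m(u,y) = \int_{U(m)} \exp \tr (u U y U^*) \, dU,
$$
where $dU$ is the Haar probability measure.
We write $e^u = (e^{u_1},\dots,e^{u_m})$, and $\|\cdot\|$ is the Euclidean norm.

\begin{prop} \label{prop:orbital}
Fix $m$.
For all sufficiently small $u \in \Comp^m$ and all partitions $\nu$ with at most $m$ parts,
$$
\Bigl| \frac{P_\nu(e^u)}{P_\nu(1^m)} - I_m(u,\nu) \Bigr| \le C \|u\| \, I_m(\re u,\nu).
$$
\end{prop}

\begin{demo}{Proof}
In $m$ variables, write $P_\nu = \sum_{\eta \le \nu} c_\eta s_\eta$, where $\le$ is the
dominance order and $c_\nu=1$.
We claim that
\begin{equation}
|c_\eta| \le C e^{-\ep \|\eta-\nu\|}
\label{eq:decay}
\end{equation}
for some $\ep>0$ independent of $\nu$.
The argument is the exponential conjugation of Combes and Thomas \cite{CT}.

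Let $\langle\,,\rangle$ be the scalar product on the torus given by the Weyl measure,
for which the $s_\eta$ are orthonormal.
The Macdonald polynomials are orthogonal for the Weyl measure multiplied by
$$
\varpi(x) = \prod_{i \ne j} \frac{(q x_i/x_j;q)_\infty}{(t x_i/x_j;q)_\infty}.
$$
(See \cite[Chap.~VI, (9.5)]{Mac}. The identity is analytic in $|q|,|t|<1$.)
This function is positive on the torus and analytic near it.
Hence $\chi = 1-\varpi/\max\varpi$ satisfies $0 \le \chi \le r$ for some $r<1$,
and its Fourier coefficients $\hat\chi$ decay exponentially.

Put $\chi_{\eta\xi} = \langle \chi s_\xi, s_\eta \rangle$ for $\eta,\xi \le \nu$.
This matrix has norm at most $r$.
With $\delta = (m-1,\dots,1,0)$, the bialternant formula gives
$$
\chi_{\eta\xi} = \sum_{\sigma \in S_m} \operatorname{sgn}(\sigma) \,
 \hat\chi\bigl( \eta+\delta-\sigma(\xi+\delta) \bigr).
$$
By the rearrangement inequality,
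$\|\eta+\delta-\sigma(\xi+\delta)\| \ge \|\eta-\xi\|$.
Therefore $|\chi_{\eta\xi}| \le C e^{-c\|\eta-\xi\|}$.
Now consider the matrix
$$
\chi'_{\eta\xi} = \chi_{\eta\xi} \, e^{\ep\|\eta-\nu\|-\ep\|\xi-\nu\|}.
$$
The entries of $\chi'-\chi$ are bounded by
$C e^{-c\|\eta-\xi\|}(e^{\ep\|\eta-\xi\|}-1)$.
Their row and column sums tend to $0$ with $\ep$, uniformly in $\nu$.
So we can fix $\ep \in (0,1)$ such that $\chi'$ has norm at most $(1+r)/2$.

Orthogonality gives $c_\eta = \sum_\xi \chi_{\eta\xi} c_\xi$ for $\eta<\nu$.
Thus the vector $c'_\eta = e^{\ep\|\eta-\nu\|} c_\eta$ agrees with $\chi' c'$
except at $\eta=\nu$, where it equals $1$.
It follows that $\|c'\| \le 1 + \frac{1+r}{2}\|c'\|$, which proves (\ref{eq:decay}).

Harish-Chandra's formula \cite{HC} states that
$$
\frac{s_\eta(e^u)}{s_\eta(1^m)}
 = I_m(u,\eta+\delta) \prod_{i<j} \frac{u_i-u_j}{e^{u_i}-e^{u_j}},
$$
and the last product is $1+O(\|u\|)$.
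From the definition of $I_m$ we have
$$
|I_m(u,y)-I_m(u,\nu)| \le (e^{\|u\|\|y-\nu\|}-1) \, I_m(\re u,\nu).
$$
Hence, for $\|u\| \le \ep/2$,
$$
\Bigl| \frac{s_\eta(e^u)}{s_\eta(1^m)} - I_m(u,\nu) \Bigr|
 \le C \|u\| (1+\|\eta-\nu\|) \, e^{\ep\|\eta-\nu\|/2} I_m(\re u,\nu).
$$
Weyl's dimension formula gives $s_\eta(1^m) \le (1+2\|\eta-\nu\|)^{m^2} s_\nu(1^m)$.
Multiply the last display by $|c_\eta| s_\eta(1^m)$ and sum over $\eta$.
By (\ref{eq:decay}),
$$
|P_\nu(e^u) - P_\nu(1^m) I_m(u,\nu)| \le C\|u\| \, s_\nu(1^m) \, I_m(\re u,\nu).
$$
Finally, by (\ref{eq:fbound}), the coefficients $\psi$ between partitions with at most $m$
parts are bounded below.
So (\ref{eq:branch}) gives $P_\nu(1^m) \ge c \, s_\nu(1^m)$, and the proposition follows.
\end{demo}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:3}

We return to the notation of Section~\ref{sec:1}.
For a partition $\lambda$ with $P_\lambda(\rho)>0$, put
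$$
R_\lambda(u) = \frac{P_\lambda(\rho^u)}{P_\lambda(\rho)} .
$$
This is a polynomial in the $e^{u_i}$ of degree at most $|\lambda|$,
whose coefficients are non-negative and add up to $1$.
Non-negativity of coefficients also shows that $P_\lambda(\rho)=0$ implies
$P_\lambda(\rho^u)=0$.
For small $u$, put
\begin{equation}
K(u) = \log p_1(\rho^u) = \log\Bigl( 1+\sum_i v_i(e^{u_i}-1) \Bigr)
 = \langle v,u \rangle + \tfrac12 \Sigma(u) + O(\|u\|^3).
\label{eq:K}
\end{equation}
Evaluating $p_1 P_\mu = \sum_\lambda \theta_{\lambda/\mu} P_\lambda$ at $\rho^u$, we see that
\begin{equation}
R_{\lambda(n)}(u) \, e^{-nK(u)} \quad \text{is a martingale with mean $1$.}
\label{eq:mart}
\end{equation}
(For $q=t$ this is the familiar description of the chain as a conditioned random walk;
see \cite{OC}.)
We shall use Section~\ref{sec:2} to make this martingale explicit.

Let $\pi = (\lambda_{k+1},\lambda_{k+2},\dots)$, so that $\pi'_j = \max(\lambda'_j-k,0)$, and put
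$$
\zeta(\lambda) = (\lambda_1,\dots,\lambda_k,\pi'_1,\dots,\pi'_l).
$$
Each coordinate of $\zeta(\lambda)$ differs from that of $z(\lambda)$ by at most $k$.
Let $\gap(\lambda)$ be the least of the numbers $\lambda_i-\lambda_{i+1}$, where $i$ ends
a row block, and $\pi'_j-\pi'_{j+1}$, where $k+j$ ends a column block.
For $y \in \Real^d$, put
$$
I(u,y) = \prod_B I_{|B|}(u_B,y_B) = \int_{\mathcal{U}} \exp\tr(uUyU^*) \, dU,
$$
where $B$ runs over the blocks and $\mathcal{U}$ is the group of block diagonal
unitary matrices.
Since $v$ is constant on blocks,
\begin{equation}
I(u,y+jv) = e^{j\langle u,v \rangle} I(u,y).
\label{eq:shift}
\end{equation}

\begin{prop} \label{prop:ratio}
There is $\vartheta<1$ such that the following hold for all sufficiently small
$u \in \Comp^d$ and all $\lambda$ with $P_\lambda(\rho)>0$.
Here $\zeta = \zeta(\lambda)$.
\begin{enumerate}
\item[(a)]
If $u$ is real, then $c \, I(u,\zeta) \le R_\lambda(u) \le C \, I(u,\zeta)$.
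\item[(b)]
$|R_\lambda(u)-I(u,\zeta)| \le C \bigl( \|u\|+\vartheta^{\gap(\lambda)} \bigr) I(\re u,\zeta)$.
\item[(c)]
If every block has one element, then
$$
\Bigl| R_\lambda(u) - \frac{\mathcal{C}(u)}{\mathcal{C}(0)} e^{\langle u,z(\lambda) \rangle} \Bigr|
 \le C \vartheta^{\gap(\lambda)} e^{\langle \re u,\zeta \rangle}.
$$
\end{enumerate}
\end{prop}

\begin{demo}{Proof}
Choose $\vartheta \in [\kappa,1)$ such that $\vartheta\alpha_i>\alpha_{i+1}$ when $i$ ends
a row block, and $\vartheta\beta_j>\beta_{j+1}$ when $k+j$ ends a column block.
These inequalities persist for the moduli of the parameters of $\rho^u$ when $u$ is small.

The specialization $\rho^u$ is a twist of $\rho^{\re u}$.
Apply Theorem~\ref{thm:factor} with $x$ the parameters of the first row block,
then apply it to the remaining function with the second row block, and so on.
After the row blocks we are left with $P_\pi$.
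Pass to $P_{\pi'}(\,\cdot\,;t,q)$ by (\ref{eq:dual}), and remove the column blocks
in the same way.
To record the result, put
$$
N_\lambda(u) = \prod_B \frac{P_{\zeta_B}(e^{u_B})}{P_{\zeta_B}(1^{|B|})},
$$
with parameters $(q,t)$ for row blocks and $(t,q)$ for column blocks.
Let $H(u)$ be the product of all the factors $\Pi$ in the main terms.
It is holomorphic near $0$ and independent of $\lambda$, and $H(0)>0$.
All other factors are independent of $u$, and we call their product $W_\lambda$.
By induction on the number of blocks, (\ref{eq:twosided}) and
Theorem~\ref{thm:factor} (b) give
\begin{gather}
W_\lambda N_\lambda(\re u) \le P_\lambda(\rho^{\re u}) \le C W_\lambda N_\lambda(\re u),
\label{eq:ind1}
\\
|P_\lambda(\rho^u) - W_\lambda H(u) N_\lambda(u)|
 \le C \vartheta^{\gap(\lambda)} W_\lambda N_\lambda(\re u).
\label{eq:ind2}
\end{gather}
At $u=0$ these read $W_\lambda \le P_\lambda(\rho) \le CW_\lambda$ and
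$|P_\lambda(\rho)-W_\lambda H(0)| \le C\vartheta^{\gap(\lambda)} W_\lambda$.
Dividing (\ref{eq:ind2}) by $P_\lambda(\rho)$, we obtain
\begin{equation}
\Bigl| R_\lambda(u) - \frac{H(u)}{H(0)} N_\lambda(u) \Bigr|
 \le C\vartheta^{\gap(\lambda)} N_\lambda(\re u).
\label{eq:ratio}
\end{equation}
Proposition~\ref{prop:orbital} gives
$|N_\lambda(u)-I(u,\zeta)| \le C\|u\| \, I(\re u,\zeta)$.
Now (a) follows from (\ref{eq:ind1}), and (b) from (\ref{eq:ratio}).

Suppose that every block has one element.
Then $N_\lambda(u) = e^{\langle u,\zeta \rangle}$.
Row $i$ and column $j$ contribute to $H(u)$ the factors
$$
e^{\gamma/x_i} \prod_{r>i} F(x_r/x_i;q,t) \prod_{r \ge 1} (1+y_r/x_i),
\qquad
e^{\gamma^*/y_j} \prod_{r>j} F(y_r/y_j;t,q) \prod_{r>k} (1+x_r/y_j)
$$
respectively.
Hence $H(u) = \mathcal{C}(u) \prod_{j \le l} y_j^k$.
If $\gap(\lambda)>0$, then $\lambda'_j = \pi'_j+k$ for $j \le l$, and (\ref{eq:ratio})
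becomes (c).
If $\gap(\lambda)=0$, then (c) holds because each term on its left is
$O(e^{\langle \re u,\zeta \rangle})$.
\end{demo}

Part (a) of the proposition gives concentration.

\begin{lemma} \label{lem:conc}
There is $h_0>0$ such that, for $0 \le h \le h_0$, $L \ge 0$ and $n \ge 1$,
$$
\Prob\Bigl( \max_{j \le n} \|\zeta(\lambda(j))-jv\|_\infty \ge L \Bigr)
 \le C \exp(-hL/2+Cnh^2).
$$
\end{lemma}

\begin{demo}{Proof}
Let $y \in \Real^d$, choose $i$ with $|y_i| = \|y\|_\infty$, and let $u = \pm h e_i$,
where $e_i$ is the unit vector and the sign is that of $y_i$.
If $U \in \mathcal{U}$ satisfies $|U_{ii}|^2 \ge 3/4$, then
$$
\tr(uUyU^*) = \pm h \sum_r |U_{ir}|^2 y_r \ge h\|y\|_\infty/2 .
$$
Such $U$ form a set of positive measure, so $I(u,y) \ge c \, e^{h\|y\|_\infty/2}$.

Take $y = \zeta(\lambda(j))-jv$, and use Proposition~\ref{prop:ratio} (a), (\ref{eq:K})
and (\ref{eq:shift}).
On the event in the lemma, one of the $2d$ positive martingales (\ref{eq:mart}) with
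$u = \pm he_i$ reaches $c\exp(hL/2-Cnh^2)$ by time $n$.
Doob's maximal inequality completes the proof.
\end{demo}

\begin{lemma} \label{lem:gap}
We have $\Prob\bigl( \gap(\lambda(n))<cn \bigr) \le Ce^{-cn}$.
\end{lemma}

\begin{demo}{Proof}
By Lemma~\ref{lem:conc}, for each $\ep>0$ we have
$\|z(\lambda(n))-nv\|_\infty \le \ep n$ outside an event of exponentially small probability.
The value of $v$ decreases strictly from one row block to the next,
and from one column block to the next.
So only the gaps after the last row block and the last column block need attention.

Let $k \ge 1$.
If $\alpha_{k+1}>0$, we apply Lemma~\ref{lem:conc} with a larger value of $k$.
Suppose that $\alpha_{k+1}=0$.
Put $\nu = (\lambda_1,\dots,\lambda_{k+1})$, $\xi = (\lambda_{k+2},\lambda_{k+3},\dots)$
and $\rho_0 = (0;\beta;\gamma)$.
Fix $w>0$.
By (\ref{eq:twosided}),
\begin{gather*}
P_\lambda(\rho) \le P_\lambda(w/e,\rho)
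 \le C P_\nu(\alpha_1,\dots,\alpha_k,w/e) P_\xi(\rho_0),
\\
P_\lambda(w,\rho) \ge P_\nu(\alpha_1,\dots,\alpha_k,w) P_\xi(\rho_0),
\end{gather*}
where $C$ depends on $w$.
In $k+1$ variables, $P_\nu$ has non-negative coefficients and is divisible by the
$\lambda_{k+1}$-th power of the last variable.
Therefore
\begin{equation}
e^{\lambda_{k+1}} P_\lambda(\rho) \le C P_\lambda(w,\rho).
\label{eq:extra}
\end{equation}
Write $p_1^n = \sum_\lambda d_n(\lambda) P_\lambda$.
Then $\Prob(\lambda(n)=\lambda) = d_n(\lambda) P_\lambda(\rho)$, and (\ref{eq:extra}) gives
$$
\Ex\, e^{\lambda_{k+1}(n)} \le C p_1(w,\rho)^n = C(1+w)^n.
$$
Taking $w=\ep/2$, we get $\Prob(\lambda_{k+1}(n) \ge \ep n) \le Ce^{-\ep n/2}$
for any $\ep>0$, as required.

The last column block is treated in the same way.
Indeed, by (\ref{eq:dual}), if $\beta_{l+1}=0$, then (\ref{eq:extra}) holds with
$\lambda'_{l+1}$ in place of $\lambda_{k+1}$ and with $w$ adjoined to the $\beta$-parameters.
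\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main} (b)}
Take expectations in Proposition~\ref{prop:ratio} (c).
By (\ref{eq:mart}) and the Cauchy--Schwarz inequality,
$$
\Bigl| e^{nK(u)} - \frac{\mathcal{C}(u)}{\mathcal{C}(0)} \,
 \Ex\, e^{\langle u,z(\lambda(n)) \rangle} \Bigr|^2
 \le C \, \Ex\, \vartheta^{2\gap(\lambda(n))} \cdot
 \Ex\, e^{\langle 2\re u,\zeta(\lambda(n)) \rangle}.
$$
The first expectation on the right is $O(e^{-cn})$ by Lemma~\ref{lem:gap}.
The second is $O(e^{nK(2\re u)})$ by Proposition~\ref{prop:ratio} (a) and (\ref{eq:mart}).
Since $K(0)=0$ and $\mathcal{C}(0)>0$, we obtain (\ref{eq:main}) after shrinking
the neighborhood.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main} (a)}
Fix $T>0$, and write $j = \lfloor ns \rfloor$ for $s \in [0,T]$.
The process
$$
\tilde{X}_n(s) = \frac{\zeta(\lambda(j))-jv}{\sqrt{n}}
$$
differs from $X_n$ by $O(n^{-1/2})$, so we may work with it instead.
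It takes values in the cone $\mathcal{W}$ of vectors which decrease weakly on each block.
Lemma~\ref{lem:conc} with $h$ of order $n^{-1/2}$ gives
\begin{equation}
\Prob\Bigl( \sup_{s \le T} \|\tilde{X}_n(s)\| \ge L \Bigr) \le Ce^{-cL},
\label{eq:tail}
\end{equation}
with constants depending on $T$.
So convergence of moments will follow from convergence in law.

For $a \in \Real^d$ and large $n$, consider the martingale
$$
Z^a_n(s) = R_{\lambda(j)}(\ii a/\sqrt{n}) \, e^{-jK(\ii a/\sqrt{n})}.
$$
By (\ref{eq:K}), it is bounded on $[0,T]$ uniformly in $n$.
We claim that
\begin{equation}
\sup_{s \le T} \bigl| Z^a_n(s) - e^{s\Sigma(a)/2} I(\ii a,\tilde{X}_n(s)) \bigr| \to 0
\quad \text{in probability.}
\label{eq:approx}
\end{equation}
By Lemma~\ref{lem:gap}, with probability tending to $1$ we have
$\gap(\lambda(j)) \ge cj$ for all $j \ge n^{1/3}$.
For these $j$ the claim follows from Proposition~\ref{prop:ratio} (b),
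(\ref{eq:K}) and (\ref{eq:shift}).
For $j<n^{1/3}$ both terms tend to $1$, because $|\lambda(j)| = o(\sqrt{n})$.

Next we note that a finite signed measure $\mu$ on $\mathcal{W}$ is determined by the
integrals $\int I(\ii a,y)\,\mu(dy)$, $a \in \Real^d$.
Indeed, let $\hat\mu$ be the image of $\mu \times dU$ under $(y,U) \mapsto UyU^* \in \mathcal{H}$.
The integrals give the Fourier transform of $\hat\mu$ at diagonal matrices, and hence
everywhere, since $\hat\mu$ is $\mathcal{U}$-invariant.
We recover $\mu$ from $\hat\mu$ by taking eigenvalues.

We now prove convergence of finite-dimensional distributions.
Let $0 = s_0 < s_1 < \cdots < s_r$, with $s_r \le T$.
By (\ref{eq:tail}) the vectors $(\tilde{X}_n(s_p))_p$ are tight.
Let $(X(s_p))_p$ be a subsequential limit, so that $X(0)=0$.
Let $G$ be a bounded continuous function of $X(s_0),\dots,X(s_{p-1})$.
The martingale property and (\ref{eq:approx}) give
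\begin{equation}
\Ex\bigl[ I(\ii a,X(s_p)) \, G \bigr]
 = e^{-(s_p-s_{p-1})\Sigma(a)/2} \, \Ex\bigl[ I(\ii a,X(s_{p-1})) \, G \bigr].
\label{eq:char}
\end{equation}
The process $Y$ also satisfies (\ref{eq:char}).
This is because
\begin{equation}
I(\ii a,Y(s)) = \int_{\mathcal{U}} \exp\bigl( \ii \tr(U^*aU M(s)) \bigr) \, dU,
\label{eq:IY}
\end{equation}
$M$ has independent increments, and $\Sigma(U^*aU) = \Sigma(a)$.
By the preceding paragraph, (\ref{eq:char}) determines the law of
$(X(s_0),\dots,X(s_p))$ from that of $(X(s_0),\dots,X(s_{p-1}))$.
By induction on $p$, the limit has the same law as $(Y(s_p))_p$.

It remains to control the modulus of continuity.
Divide $[0,T]$ into intervals $[s_{p-1},s_p]$ of length $\delta$.
By (\ref{eq:IY}), $Z^a(s) = e^{s\Sigma(a)/2} I(\ii a,Y(s))$ is a Lipschitz function of
$(s,M(s))$ on $[0,T] \times \mathcal{H}$.
Doob's $L^4$ inequality and the convergence just proved give
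\begin{multline*}
\limsup_{n \to \infty} \sum_p \Ex \sup_{s_{p-1} \le s \le s_p} |Z^a_n(s)-Z^a_n(s_{p-1})|^4
\\
\le C \sum_p \Ex |Z^a(s_p)-Z^a(s_{p-1})|^4 = O(\delta).
\end{multline*}
In view of (\ref{eq:approx}), the $\delta$-modulus of continuity of
$I(\ii a,\tilde{X}_n(\cdot))$ tends to $0$ in probability as $n \to \infty$ and then
$\delta \to 0$.

The functions $I(\ii a,\cdot)$ are continuous and separate the points of $\mathcal{W}$.
So, given a compact subset of $\mathcal{W}$ and $\ep>0$, there are finitely many $a$ and
some $\ep'>0$ with the following property:
if two points of the subset are at distance at least $\ep$, then one of these functions
differs at them by at least $\ep'$.
Together with (\ref{eq:tail}), this transfers the estimate on the modulus of continuity
to $\tilde{X}_n$, and proves (a).
\end{demo}

\begin{example}
Let $\lambda(n)$ be the Jordan type of a uniformly random $n \times n$ upper
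unitriangular matrix over $\mathbb{F}_p$.
Here $q=0$, $t=1/p$ and $\alpha_i = (1-t)t^{i-1}$.
By Cauchy's estimates we may differentiate (\ref{eq:main}) at $u=0$.
Put
$$
\phi(x) = x \frac{d}{dx} \log F(x;0,t) = \frac{x}{1-x} - \frac{tx}{1-tx}.
$$
Then
$$
-\frac{\partial \log\mathcal{C}}{\partial u_i}(0)
 = \sum_{r \ge 1} \phi(t^r) - \sum_{r=1}^{i-1} \phi(t^r) = \frac{t^i}{1-t^i}.
$$
Hence, for each fixed $i$, the expected size of the $i$-th largest Jordan block is
$$
\Ex\, \lambda_i(n) = \frac{p-1}{p^i}\, n + \frac{1}{p^i-1} + O(e^{-cn}).
$$
\end{example}

\section{Fluctuations of Macdonald processes} \label{sec:4}

The same argument applies when the partition grows by horizontal strips.
Let $\rho$ be any Thoma specialization, and let $w>0$ satisfy $w\alpha_1<1$.
By (\ref{eq:pieri}), the operator $G^+(w)$ defines a Markov chain starting at
$\emptyset$ with transition probabilities
\begin{equation}
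\Prob(\mu \to \lambda)
 = \varphi_{\lambda/\mu} w^{|\lambda|-|\mu|} \frac{P_\lambda(\rho)}{\Pi(w;\rho) P_\mu(\rho)}
\qquad (\mu \prec \lambda).
\label{eq:process}
\end{equation}
This is an ascending Macdonald process in the sense of Borodin and I.~Corwin \cite{BC}.
Gaussian and GUE limits are known for some related degenerate cases,
such as $q$-TASEP with slow particles \cite{Bar} and products of $p$-adic matrices \cite{VP}.

Choose $k$, $l$ and the blocks as before.
Let $\xi_1,\dots,\xi_d$ be random variables with laws
\begin{align*}
\Prob(\xi_i=r) &= \frac{f(r;0)(w\alpha_i)^r}{F(w\alpha_i;q,t)}
 &&(1 \le i \le k, \ r \ge 0),
\\
\Prob(\xi_{k+j}=r) &= \frac{(w\beta_j)^r}{1+w\beta_j}
 &&(1 \le j \le l, \ r \in \{0,1\}).
\end{align*}

\begin{theorem} \label{thm:process}
Let $v_i$ and $\sigma_i^2$ be the mean and variance of $\xi_i$, and put
$\Sigma(A) = \tr(\sigma^2A^2)$.
With these $v$ and $\Sigma$, Theorem~\ref{thm:main} (a) holds for the chain
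(\ref{eq:process}).
In particular, the limit consists of independent GUE Dyson Brownian motions,
one for each block.
Theorem~\ref{thm:main} (b) holds with $1+\sum_i v_i(e^{u_i}-1)$ replaced by
$\prod_i \Ex\, e^{u_i\xi_i}$.
\end{theorem}

\begin{demo}{Proof}
Proposition~\ref{prop:ratio} does not involve the chain or the normalization of $\rho$.
The rest of Section~\ref{sec:3} uses four properties of the chain, which we now check.

First, by (\ref{eq:pieri}), the martingale property (\ref{eq:mart}) holds for small $u$ with
$$
K(u) = \log\frac{\Pi(w;\rho^u)}{\Pi(w;\rho)} = \sum_i \log \Ex\, e^{u_i\xi_i}
 = \langle v,u \rangle + \tfrac12\Sigma(u) + O(\|u\|^3).
$$
The new form $\Sigma$ is again $\mathcal{U}$-invariant.

Second, $v$ is positive and constant on blocks.
It decreases strictly from one row block to the next, and from one column block to the next,
because the mean of a non-degenerate exponential family increases strictly with its parameter.

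Third, we have
$\Prob(\lambda(n)=\lambda) = Q_\lambda(w^n) P_\lambda(\rho)/\Pi(w;\rho)^n$,
where $w^n$ stands for $n$ variables equal to $w$.
So (\ref{eq:extra}), applied with a small extra parameter $w'$, gives
$\Ex\, e^{\lambda_{k+1}(n)} \le C F(ww';q,t)^n$ when $\alpha_{k+1}=0$.
Dually, $\Ex\, e^{\lambda'_{l+1}(n)} \le C(1+ww')^n$ when $\beta_{l+1}=0$.
Both bases tend to $1$ as $w' \to 0$, which is what Lemma~\ref{lem:gap} requires.

Fourth, $|\lambda(j)|$ is non-decreasing and has mean
$jw \frac{d}{dw}\log\Pi(w;\rho) = O(j)$.
Hence $\max_{j<n^{1/3}} |\lambda(j)| = o(\sqrt{n})$ in probability,
as required for (\ref{eq:approx}).
\end{demo}

\end{document}
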